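\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[total={6in,10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Uniqueness and Convergence of Dynamic Equilibria\\in the Link Delay Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dynamic equilibria in the link delay model of Friesz, Bernstein, Smith, Tobin, and Wie.
Here, the time needed to traverse a link is an affine function of the amount of flow on it at the moment of entry.
All particles travel from one source to one sink and choose quickest routes with full information.
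Equilibria are known to exist by fixed point arguments, but their uniqueness has remained open, even for constant inflow.

We prove that every network has exactly one dynamic equilibrium if the inflow rate is right-analytic, which includes all piecewise constant and piecewise polynomial rates.
The equilibrium is constructed by integrating the solutions of a linear complementarity problem.
Analyticity cannot be weakened to smoothness: a network with four vertices and a $C^\infty$ inflow rate has two equilibria with different travel times.
Finally, for constant inflow below the capacity of the network, all travel times converge to those of the static Wardrop equilibrium with M/M/1 latencies.
\end{abstract}

\section{Introduction}

Static traffic assignment describes a road by a latency that increases with its load.
Under this assumption, the Wardrop equilibrium is unique, which is what makes it usable as a prediction.
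The \emph{link delay model} of Friesz et al.\ (1993) carries the idea over to flows over time.
A particle that enters a link while it holds $X$ units of flow needs time $\tau+X/\nu$ to traverse it.
Together with the fluid queuing model of Vickrey (1969), it is one of the standard link models of dynamic traffic assignment.

In a \emph{dynamic equilibrium}, every particle uses a route that is quickest with respect to the delays that it will actually meet.
We ask the two questions that decide whether this concept can play the role of its static counterpart.
Is the dynamic equilibrium unique?
If the demand stays constant, does it approach the static one?

\paragraph{Related work.}

Friesz et al.\ (1993) show that affine delays respect the first-in-first-out principle and describe equilibria by a variational inequality.
The propagation of given flows is analyzed by Xu et al.\ (1999), Carey and McCartney (2002), and Han and Friesz (2012).
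Zhu and Marcotte (2000) prove, non-constructively, that equilibria exist for bounded inflow rates.
Graf, Harks, and Markl (2024) obtain existence in a general framework.
They also prove uniqueness if the split of flow at the vertices is prescribed by a Lipschitz continuous rule, which does not cover the choice of exactly quickest routes.
Cominetti, Correa, and Larr\'e (2015) point out how little is known about uniqueness and the structure of solutions in the framework of Friesz et al.
We are not aware of any uniqueness or convergence result for dynamic equilibria in general networks under the link delay model.

The fluid queuing model is understood much better.
With several sources and sinks, its equilibria need not be unique (Iryo, 2011).
For a single commodity, Koch and Skutella (2011) describe their derivatives by \emph{thin flows} and construct them by \emph{$\alpha$-extensions}.
Mounce and Smith (2007) and Cominetti, Correa, and Larr\'e (2015) prove uniqueness under additional assumptions.
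Kaiser (2022) treats thin flows as a linear complementarity problem whose minors are governed by Laplacian matrices, and uses this to carry out $\alpha$-extensions for right-monotone inflow rates.
Cominetti et al.\ (2026) compute thin flows in strongly polynomial time.
Cominetti, Correa, and Olver (2022) show by a potential function that a steady state is reached if the inflow is constant and does not exceed the capacity of the network.
Olver, Sering, and Vargas Koch (2026) extend this potential and deduce that arrival times are unique, among all equilibria, for piecewise constant inflow.

These results do not apply to the link delay model.
In the fluid queuing model, the derivative of the arrival times is determined by their current values and the inflow rate.
In the link delay model, it also depends on the outflow rates of the links, and hence on the history of the flow.

\paragraph{Our contribution.}

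We treat arbitrary networks with one source, one sink, and a given inflow rate.
For right-analytic inflow rates, we prove that there is exactly one dynamic equilibrium (Theorem~\ref{thm:unique}).
No regularity is assumed of competing equilibria.
Unlike in the fluid queuing model, the link flows are unique as well as the arrival times.
We then show that uniqueness fails for a $C^\infty$ inflow rate (Theorem~\ref{thm:nonunique}).
Finally, we prove convergence to the Wardrop equilibrium (Theorem~\ref{thm:convergence}).

The central tool is a dissipation inequality for the derivatives of equilibria (Lemma~\ref{lem:dissipation}), which is modeled on the potentials of Cominetti, Correa, and Olver (2022) and Olver, Sering, and Vargas Koch (2026).
Our construction uses the complementarity and Laplacian technique of Kaiser (2022), together with a Taylor series argument of a kind that is familiar for complementarity systems (see Pang and Shen, 2007).
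The contrast between analytic and smooth data is known from unilateral mechanics (Ballard, 2000).
Our counterexample realizes inside a network the mechanism by which Mandelbaum (1989) and Bernard and El Kharroubi (1991) obtain non-uniqueness for dynamic complementarity problems; see also Stewart (2009).
The convergence proof combines the potential of Cominetti, Correa, and Olver with an entropy in the style of Bramson (1996).

\paragraph{Structure of this paper.}

Sections~\ref{sec:model} and~\ref{sec:equilibria} define the model and its equilibria.
Section~\ref{sec:thin} analyzes the static problem that their derivatives solve.
Existence and uniqueness are proved in Section~\ref{sec:evolution}, and Section~\ref{sec:example} contains the counterexample.
Section~\ref{sec:longterm} deals with the long-term behavior.
We close with open questions in Section~\ref{sec:conclusion}.

\section{The model}
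\label{sec:model}

Let $G=(V,A)$ be a finite directed graph without loops, possibly with parallel arcs.
It has a source $s$, from which every vertex is reachable, and a sink $t\ne s$.
Each arc $a$ has a free-flow time $\tau_a>0$ and a capacity $\nu_a>0$.
We write $\delta^-(v)$ and $\delta^+(v)$ for the arcs entering and leaving $v$.
In formulas about an arc $a$, its tail is $v$ and its head is $w$ unless stated otherwise.

A \emph{cumulative flow} is a non-decreasing, locally absolutely continuous function on $\R$ that vanishes on $\R_{\le0}$.
A \emph{time change} is a locally absolutely continuous function on an interval whose derivative is positive almost everywhere.
Inverses, compositions, and finite minima of time changes are time changes.
Substituting a time change into a locally absolutely continuous function preserves this property, and the chain rule holds almost everywhere (see Leoni, 2009, Chapter~3).

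The demand is a cumulative flow $N_0$ with \emph{inflow rate} $\nu_0=N_0'$.
A function is \emph{right-analytic at $\xi$} if it agrees on some interval $[\xi,\xi+\varepsilon)$ with a function that is analytic in a neighborhood of $\xi$.
We call the inflow rate \emph{right-analytic} if $N_0$ is right-analytic at every point.

A \emph{flow over time} assigns to each arc a cumulative inflow $F_a^+$ and a cumulative outflow $F_a^-$, with rates $f_a^+$ and $f_a^-$.
A particle that enters $a$ at time $\xi$ leaves it at the \emph{exit time} $T_a(\xi)$.
The dynamics of the link are
\begin{equation}
\label{eq:LD}\tag{LD}
T_a(\xi)=\xi+\tau_a+\frac{F_a^+(\xi)-F_a^-(\xi)}{\nu_a}
\quad\text{and}\quad
F_a^-\big(T_a(\xi)\big)=F_a^+(\xi)
\qquad\text{for all }\xi\in\R.
\end{equation}
The flow is \emph{feasible} if it obeys \eqref{eq:LD} and if, for every $v\neq t$, the difference $\sum_{a\in\delta^+(v)}F_a^+-\sum_{a\in\delta^-(v)}F_a^-$ equals $N_0$ for $v=s$ and zero otherwise.

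The next lemma is essentially known from the work on flow propagation cited above.
We state it in terms of the \emph{spare rate} $k_a:=\nu_a-f_a^-$ and drop the index $a$.

\begin{lemma}[Link dynamics]
\label{lem:link}
For every cumulative inflow $F^+$, exactly one cumulative outflow $F^-$ satisfies \eqref{eq:LD}.
It has the following properties.
\begin{enumerate}
\item[(i)] $T$ is a time change with $T(\xi)\ge\xi+\tau$.
The restriction of $F^-$ to $(-\infty,T(\xi)]$ depends only on the restriction of $F^+$ to $(-\infty,\xi]$.
\item[(ii)] Almost everywhere, $k>0$, $\nu T'=k+f^+$, and $(k\circ T)\,T'=k$.
Moreover, $\int_\xi^{T(\xi)}k=\nu\tau$ for all $\xi$.
\item[(iii)] If $F^+$ is right-analytic at all points below $\xi_0$, then $F^-$ is right-analytic at all points below $T(\xi_0)$, with right derivative less than $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F^-$ is determined on $(-\infty,\xi_j]$ and satisfies $F^-\le F^+$ and $k>0$ almost everywhere there.
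This holds for $\xi_j=0$.
On this interval, $\nu T'=k+f^+>0$, so $T$ is a time change.
Hence \eqref{eq:LD} forces $F^-=F^+\circ T^{-1}\le F^+$ up to $\xi_{j+1}:=T(\xi_j)\ge\xi_j+\tau$.
The chain rule gives $(k\circ T)T'=\nu T'-f^+=k$, so $k>0$ almost everywhere up to $\xi_{j+1}$.
Induction proves existence, uniqueness, (i), and the first part of (ii).
The integral in (ii) equals $\nu(T(\xi)-\xi)-(F^+(\xi)-F^-(\xi))=\nu\tau$.

The conclusion of (iii) is trivial at negative times.
If it holds at $\xi<\xi_0$, then $T$ is right-analytic at $\xi$ with positive right derivative.
Thus $F^+\circ T^{-1}$ is right-analytic at $T(\xi)$, with right derivative $\nu f^+/(k+f^+)<\nu$, where the rates are right derivatives at $\xi$.
Every point below $T(\xi_0)$ is reached from a negative time by finitely many such steps.
\end{proof}

It is convenient to separate the two flows in the exit time by writing
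\[
T_a=h_a+\frac{F_a^+}{\nu_a},
\qquad\text{where}\qquad
h_a(\xi):=\xi+\tau_a-\frac{F_a^-(\xi)}{\nu_a}.
\]
Then $0<h_a'\le1$ almost everywhere, and the inflow up to time $\xi$ determines $h_a$ up to time $\xi+\tau_a$.

\section{Dynamic equilibria}
\label{sec:equilibria}

Given a feasible flow, let $\ell_v(\theta)$ be the earliest time at which a particle leaving $s$ at time $\theta$ can reach $v$.
This is the minimum, over all $s$--$v$-paths, of the composition of the exit times along the path.
So $\ell_v$ is a time change from $\R$ onto $\R$.
The vector $\ell(\theta)$ is the unique solution of the Bellman equations $\ell_s(\theta)=\theta$ and $\ell_w(\theta)=\min_{a\in\delta^-(w)}T_a(\ell_v(\theta))$ for $w\ne s$.
An arc is \emph{active} at $\theta$ if its \emph{slack} $\sigma_a(\theta):=T_a(\ell_v(\theta))-\ell_w(\theta)$ is zero.

\begin{definition}[Dynamic equilibrium; cf.\ Cominetti, Correa, and Larr\'e, 2015]
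A feasible flow over time is a \emph{dynamic equilibrium} if, for every arc $a$, we have $f_a^+=0$ almost everywhere on $\{\ell_v(\theta):\sigma_a(\theta)>0\}$.
\end{definition}

We will construct equilibria in the order of the departure times.
To this end, we describe them by $\ell$ and by the functions $x_a:=F_a^+\circ\ell_v$.
Let $\ell^0_v$ be the distance from $s$ to $v$ with respect to $\tau$.

\begin{definition}[Partial equilibrium]
Let $\Theta\in[0,\infty]$.
Consider time changes $(\ell_v)_{v\in V}$ and non-decreasing, locally absolutely continuous functions $(x_a)_{a\in A}$ on $\{\theta\in\R:\theta\le\Theta\}$, with $\ell_v(\theta)=\theta+\ell_v^0$ and $x(\theta)=0$ for $\theta\le0$.
Put $F_a^+:=x_a\circ\ell_v^{-1}$, continued as a constant if $\Theta<\infty$.
Let $F_a^-$ and $h_a$ be given by Lemma~\ref{lem:link}, and put
\[
\sigma_a:=h_a\circ\ell_v+\frac{x_a}{\nu_a}-\ell_w .
\]
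The pair $(\ell,x)$ is a \emph{partial equilibrium with horizon $\Theta$} if
\begin{enumerate}
\item[(E1)] $x(\theta)$ is a static $s$--$t$-flow of value $N_0(\theta)$ for all $\theta$,
\item[(E2)] $\ell_s(\theta)=\theta$, $\sigma\ge0$, and $\min_{a\in\delta^-(w)}\sigma_a=0$ for all $w\ne s$, and
\item[(E3)] $x_a'\sigma_a=0$ almost everywhere for all $a\in A$.
\end{enumerate}
\end{definition}

Let $A'_\theta$ be the set of arcs with $\sigma_a(\theta)=0$.
It is acyclic, because $\ell_w\ge\ell_v+\tau_a$ on its arcs.
By (E2), it contains a path from $s$ to every vertex.
We call any subgraph $(V,A')$ with these two properties a \emph{shortest path graph}.

\begin{lemma}[Characterization of dynamic equilibria]
\label{lem:char}
Every dynamic equilibrium induces a partial equilibrium with horizon $\infty$, which determines it.
Conversely, every partial equilibrium with horizon $\Theta$ is induced, up to departure time $\Theta$, by a dynamic equilibrium for the inflow rate $\nu_0\cdot\mathbf 1_{(-\infty,\Theta]}$.
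\end{lemma}

\begin{proof}
Condition (E2) restates the Bellman equations, and (E3) is the equilibrium condition after a change of variables.
Together they imply $x_a=F_a^-\circ\ell_w$.
Indeed, $F_a^-(\ell_w(\theta))\le F_a^-(T_a(\ell_v(\theta)))=x_a(\theta)$.
If $x_a(\theta)>0$, there is a last time $\theta_1\le\theta$ at which $a$ is active, and
\[
x_a(\theta)=x_a(\theta_1)=F_a^-(\ell_w(\theta_1))\le F_a^-(\ell_w(\theta)).
\]
Consequently, (E1) is equivalent to flow conservation at each $v\ne t$ at time $\ell_v(\theta)$.

In a dynamic equilibrium, $x'(\theta)$ is a circulation on the acyclic set $A'_\theta$ for almost every $\theta\le0$.
So $x=0$ on $\R_{\le0}$, and the initial condition on $\ell$ follows.
For the converse, it remains to consider the times after a finite horizon.
There, $F_a^+$ is constant after $\ell_v(\Theta)$, and $F_a^-$ is constant after $\ell_w(\Theta)$ since it has reached the value $x_a(\Theta)$.
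Hence all conditions hold trivially.
\end{proof}

In a partial equilibrium, $x'(\theta)$ is an $s$--$t$-flow of value $\nu_0(\theta)$ in $A'_\theta$ for almost every $\theta$.
The derivative of a non-negative function vanishes at its zeros, wherever it exists.
Thus, almost everywhere,
\begin{equation}
\label{eq:derivative}
\sigma_a'=h_a'(\ell_v)\,\ell_v'+\frac{x_a'}{\nu_a}-\ell_w'\quad\text{for all }a\in A,
\qquad\text{and}\qquad
\sigma_a'(\theta)=0\quad\text{for all }a\in A'_\theta .
\end{equation}
Following active paths, we obtain
\begin{equation}
\label{eq:bounds}
0\le x_a'\le\nu_0
\qquad\text{and}\qquad
\Big(\min_{a\in A}h_a'(\ell_v)\Big)^{|V|}\le\ell_z'\le1+\nu_0\sum_{a\in A}\frac1{\nu_a}
\quad\text{for all }z\in V.
\end{equation}

\section{Damped thin flows}
\label{sec:thin}

Equation~\eqref{eq:derivative} suggests a static problem in which the history enters only through the numbers $h_a'(\ell_v)$.
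Throughout this section, $(V,A')$ is a shortest path graph, and all incidences refer to it.

\begin{definition}[Damped thin flow]
Let $\gamma\in\R_{>0}^{A'}$ and $u\ge0$.
The \emph{residuals} of a pair $(\ell',x')\in\R^V\times\R^{A'}$ are
\[
\rho_a:=\gamma_a\ell_v'+\frac{x_a'}{\nu_a}-\ell_w' .
\]
The pair is a \emph{thin flow of value $u$ with damping $\gamma$} if $\ell_s'=1$, the vector $x'$ is an $s$--$t$-flow of value $u$,
\begin{equation}
\label{eq:LCP}\tag{LCP}
x'\ge0,\qquad\rho\ge0,\qquad\rho^\top x'=0,
\end{equation}
and every $w\ne s$ is entered by an arc of residual zero.
\end{definition}

In particular, the labels are determined by the flow through the recursion $\ell_w'=\min_{a\in\delta^-(w)}(\gamma_a\ell_v'+x_a'/\nu_a)$, and they are positive.
Existence follows by the argument of Cominetti, Correa, and Larr\'e (2015).

\begin{lemma}[Existence]
\label{lem:existence}
A thin flow exists for every $\gamma$ and $u$.
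\end{lemma}

\begin{proof}
For an $s$--$t$-flow $x'$ of value $u$, define $\ell'$ by the recursion.
Let $\Gamma(x')$ be the set of $s$--$t$-flows of value $u$ that use only arcs of residual zero.
This set is non-empty and convex, and $\Gamma$ has a closed graph on the compact polytope of flows.
Kakutani's theorem provides a fixed point, which is a thin flow.
\end{proof}

A \emph{basis} is a set $B\subseteq A'$ that contains an arc entering each $w\neq s$.
As in Kaiser (2022), the associated linear system is controlled by a minor of a Laplacian matrix.

\begin{lemma}[Basic solutions]
\label{lem:basis}
Let $B$ be a basis.
Exactly one pair $(\ell',x')$ satisfies $\ell_s'=1$, the conservation equations of an $s$--$t$-flow of value $u$, $\rho_a=0$ for $a\in B$, and $x_a'=0$ for $a\notin B$.
It depends analytically on $(\gamma,u)\in\R_{>0}^{A'}\times\R$.
\end{lemma}

\begin{proof}
Substitute $x_a'=\nu_a(\ell_w'-\gamma_a\ell_v')$ for $a\in B$.
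The net inflows of the vertices then form a vector $L\ell'$.
Each $a\in B$ adds $\nu_a$ to $L_{ww}$, $-\nu_a$ to $L_{vw}$, $\nu_a\gamma_a$ to $L_{vv}$, and $-\nu_a\gamma_a$ to $L_{wv}$.
So $L$ is the Laplacian of a directed graph with positive weights that contains each arc of $B$ in both directions.
This graph is strongly connected, since $B$ contains a spanning arborescence.
By the matrix-tree theorem, deleting the row and the column of $s$ leaves a matrix with positive determinant.
Cramer's rule finishes the proof.
\end{proof}

We call $B$ \emph{feasible} if its basic solution has $x'\ge0$ and $\rho\ge0$, in which case this solution is a thin flow.
By Lemma~\ref{lem:existence}, some basis is feasible for every $\gamma$ and $u\ge0$, namely the set of arcs with residual zero in a thin flow.

The next lemma compares a thin flow with a pair whose residuals may be negative.
This generality is needed because a competing equilibrium may leave some arcs of $A'$ inactive while their slack is shrinking.

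\begin{lemma}[Dissipation inequality]
\label{lem:dissipation}
For every $m\in(0,1)$, there are $\kappa,K>0$ with the following property.
Let $(\lambda,y)$ be a thin flow of value $u\le1/m$ with damping $\hat\gamma$.
Let $x'$ be an $s$--$t$-flow of value $u$ in $A'$, let $\ell'\in\R^V$ with $\ell_s'=1$, and let $\rho$ be the residuals of $(\ell',x')$ for a damping $\gamma$.
Assume that $x_a'\rho_a=0$ for all $a$ and that all entries of $\gamma,\hat\gamma,\lambda,\ell'$ lie in $[m,1/m]$.
Then
\[
\kappa\,\|x'-y\|^2+\sum_{a\in A'}\frac{y_a}{\lambda_w}\,\rho_a\;\le\;K\,\|\gamma-\hat\gamma\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\hat\rho$ be the residuals of $(\lambda,y)$, and put $\varepsilon:=\|\gamma-\hat\gamma\|$.
Define
\[
r_v:=\frac{\ell_v'}{\lambda_v},
\qquad
\eta_a:=x_a'-y_ar_w,
\qquad
\Delta_a:=x_a'\log\frac{r_w}{r_v}-y_a(r_w-r_v)-\frac{y_a}{\lambda_w}\rho_a .
\]
As $x'$ and $y$ are flows of value $u$ and $r_s=1$, the first two terms of $\Delta_a$ sum over all arcs to $u(\log r_t-r_t+1)\le0$.
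Hence
\begin{equation}
\label{eq:sumdelta}
\sum_a\Delta_a+\sum_a\frac{y_a}{\lambda_w}\rho_a\le0 .
\end{equation}
We claim that $\Delta_a\ge\kappa_1\eta_a^2-K_1\varepsilon|\eta_a|$ for positive constants $\kappa_1,K_1$ that depend only on $m$ and the network.

First let $x_a'=0$.
If $y_a=0$, both sides of the claim vanish.
Otherwise $\hat\rho_a=0$, that is, $\hat\gamma_a\lambda_v=\lambda_w-y_a/\nu_a$.
Inserting this into $\rho_a=\gamma_a\lambda_vr_v-\lambda_wr_w$ gives
\[
\Delta_a=\frac{y_a^2\,r_v}{\nu_a\lambda_w}-(\gamma_a-\hat\gamma_a)\frac{y_a\ell_v'}{\lambda_w}.
\]
The claim follows since $|\eta_a|=y_ar_w$.

Now let $x_a'>0$, so that $\rho_a=0$.
Then
\[
\Delta_a=\eta_a\log\frac{r_w}{r_v}+y_a\Big(r_w\log\frac{r_w}{r_v}-r_w+r_v\Big)\ge\eta_a\log\frac{r_w}{r_v}.
\]
The definitions of $\rho_a$ and $\hat\rho_a$ yield $\eta_a=\nu_a\lambda_v(\hat\gamma_ar_w-\gamma_ar_v)-\nu_a\hat\rho_ar_w$.
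Since $\hat\rho_a\eta_a=\hat\rho_ax_a'\ge0$, we get $\nu_a\lambda_v(\hat\gamma_ar_w-\gamma_ar_v)\eta_a\ge\eta_a^2$.
By the mean value theorem, $\log(\hat\gamma_ar_w)-\log(\gamma_ar_v)$ equals $\hat\gamma_ar_w-\gamma_ar_v$ times a factor that is bounded below by a positive constant.
It also differs from $\log(r_w/r_v)$ by $O(\varepsilon)$.
This proves the claim.

By Young's inequality, $\sum_a\Delta_a\ge\frac{\kappa_1}2\|\eta\|^2-O(\varepsilon^2)$.
In view of \eqref{eq:sumdelta}, it remains to show that $\|x'-y\|=O(\|\eta\|)$.
Put $\zeta_w:=(r_w-1)\sum_{a\in\delta^-(w)}y_a$.
From $x_a'-y_a=\eta_a+y_a(r_w-1)$, we get $|x_a'-y_a|\le|\eta_a|+|\zeta_w|$.
As $x'-y$ satisfies flow conservation at every vertex, we also get
\[
\zeta_w=\sum_{b\in\delta^+(w)}(x_b'-y_b)-\sum_{a\in\delta^-(w)}\eta_a .
\]
Induction in reverse topological order gives $|\zeta_w|=O(\|\eta\|)$ for all $w$.
\end{proof}

\begin{corollary}[Uniqueness and Lipschitz continuity]
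\label{cor:lipschitz}
The thin flow of value $u$ with damping $\gamma$ is unique.
It is locally Lipschitz continuous in $\gamma$, uniformly for bounded $u$.
\end{corollary}

\begin{proof}
The recursion bounds the labels from above and away from zero, locally uniformly in $(\gamma,u)$.
If both pairs in Lemma~\ref{lem:dissipation} are thin flows, then the sum on its left-hand side is non-negative.
Thus $\|x'-y\|=O(\|\gamma-\hat\gamma\|)$, and the recursion carries this bound over to the labels.
\end{proof}

\section{Evolution of dynamic equilibria}
\label{sec:evolution}

In this section, the inflow rate is right-analytic.
We call a partial equilibrium \emph{regular} if, at every point below its horizon, $\ell$ and $x$ are right-analytic and all right derivatives of $\ell$ are positive.

Consider a regular partial equilibrium with finite horizon $\theta_0$.
Then $F_a^+=x_a\circ\ell_v^{-1}$ is right-analytic at all points below $\ell_v(\theta_0)$.
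By Lemma~\ref{lem:link}, all its extensions have the same function $h_a$ up to time $\ell_v(\theta_0)+\tau_a$.
This function is right-analytic at $\ell_v(\theta_0)$ with positive right derivative.
So the next piece of the equilibrium solves a problem with known analytic data.

\begin{theorem}[$\alpha$-extension]
\label{thm:extension}
Every regular partial equilibrium with finite horizon $\theta_0$ has a regular extension $(\hat\ell,\hat x)$ with horizon $\theta_0+\alpha$ for some $\alpha>0$.
On $[\theta_0,\theta_0+\alpha]$, the extension is analytic, and $(\hat\ell',\hat x')$ is the thin flow in $(V,A'_{\theta_0})$ of value $\nu_0$ with damping $h_a'(\hat\ell_v)$.
\end{theorem}

\begin{proof}
Measure the departure time from $\theta_0$, and write $A':=A'_{\theta_0}$.
Replace $h_a$ and $\nu_0$ by the analytic functions with which they agree to the right of $\ell_v(0)$ and $0$, respectively.
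For a vector $l$ near $\ell(0)$ and small $\theta\ge0$, let $\Lambda(l,\theta)$ be the labels of the thin flow in $A'$ of value $\nu_0(\theta)$ with damping $h_a'(l_v)$.
By Corollary~\ref{cor:lipschitz}, $\Lambda$ is Lipschitz continuous in $l$.
Let $\Lambda^B$, $\chi^B$, and $\rho^B$ be the labels, the flow, and the residuals of the basic solution of $B$ for the same data.
They are analytic near $(\ell(0),0)$ by Lemma~\ref{lem:basis}, and $\Lambda=\Lambda^B$ wherever $B$ is feasible.

Consider the Picard iterates
\[
l^{(0)}\equiv\ell(0),
\qquad
l^{(n+1)}(\theta):=\ell(0)+\int_0^\theta\Lambda\big(l^{(n)}(\xi),\xi\big)\dd\xi .
\]
The Lipschitz property gives $l^{(n+1)}-l^{(n)}=O(\theta^{n+1})$ as $\theta\downarrow0$.
Suppose that $l^{(n)}$ is right-analytic at $0$.
Then each of the finitely many components of the functions $\chi^B$ and $\rho^B$ has constant sign along $(l^{(n)}(\theta),\theta)$ for small $\theta>0$.
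So a single basis $B_n$ is feasible there, and $l^{(n+1)}$ is right-analytic at $0$ as well.

Some basis $B$ equals $B_n$ for infinitely many $n$.
Let $\hat\ell$ be the analytic solution of $\hat\ell'=\Lambda^B(\hat\ell,\theta)$ with $\hat\ell(0)=\ell(0)$.
If $B_n=B$, then
\[
l^{(n)}(\theta)=\ell(0)+\int_0^\theta\Lambda^B\big(l^{(n)}(\xi),\xi\big)\dd\xi+O(\theta^{n+1}),
\]
and Gronwall's inequality yields $\hat\ell-l^{(n)}=O(\theta^{n+1})$.
Hence every component of $\chi^B(\hat\ell(\theta),\theta)$ and $\rho^B(\hat\ell(\theta),\theta)$ is at least $-O(\theta^{n+1})$ for arbitrarily large $n$.
Being analytic, it is either zero or has a positive leading coefficient.
Therefore, $B$ is feasible along $\hat\ell$ on some interval $[0,\alpha]$.

Put $\hat x(\theta):=x(0)+\int_0^\theta\chi^B(\hat\ell(\xi),\xi)\dd\xi$, with $\chi_a^B:=0$ for $a\notin A'$.
Decrease $\alpha$ until the analytic replacements agree with the true data along the extension and all arcs outside $A'$ keep positive slack.
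For $a\in A'$, the slack is the integral of $\rho^B_a\ge0$.
It vanishes on $B$, whereas $\hat x'$ vanishes outside $B$.
This gives (E1)--(E3).
The extension is regular because the labels of a thin flow are positive.
\end{proof}

A competing extension might switch between different sets of active arcs infinitely often immediately after $\theta_0$.
The next proposition rules this out.

\begin{proposition}[Local uniqueness]
\label{prop:local}
In the situation of Theorem~\ref{thm:extension}, every extension $(\ell,x)$ to a partial equilibrium with larger horizon agrees with $(\hat\ell,\hat x)$ on a right neighborhood of $\theta_0$.
\end{proposition}

\begin{proof}
Again, measure time from $\theta_0$ and write $A':=A'_{\theta_0}$.
We work on an interval $[0,\varepsilon]$ on which both extensions keep all arcs outside $A'$ inactive and evaluate each $h_a$ only where it is analytic with derivative bounded away from zero.
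The letter $K$ denotes constants that may change from line to line.
Define
\[
e(\theta):=\int_0^\theta\|x'-\hat x'\|
\qquad\text{and}\qquad
p_a:=\frac{\hat x_a'}{\hat\ell_w'}\ge0 .
\]
Both label vectors satisfy the recursion $\ell_w=\min(h_a(\ell_v)+x_a/\nu_a)$ over the arcs of the acyclic set $A'$, so $\|\ell-\hat\ell\|\le Ke$.
Let $P$ be the set of arcs for which the analytic function $p_a$ is not identically zero.
These arcs have slack zero in $(\hat\ell,\hat x)$.
Thus their slack in $(\ell,x)$ satisfies $0\le\sigma_a\le Ke$.

By \eqref{eq:derivative} and \eqref{eq:bounds}, Lemma~\ref{lem:dissipation} applies almost everywhere with $(\lambda,y)=(\hat\ell',\hat x')$, $\gamma_a=h_a'(\ell_v)$, $\hat\gamma_a=h_a'(\hat\ell_v)$, and $\rho=\sigma'$.
It gives
\begin{equation}
\label{eq:diss}
\kappa\,\|x'-\hat x'\|^2+\sum_{a\in P}p_a\sigma_a'\le Ke^2 .
\end{equation}

Let $n\ge0$ be an integer such that $e(\theta)=o(\theta^n)$ as $\theta\downarrow0$.
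This holds for $n=0$.
Put $J_n(\theta):=\int_0^\theta\xi^{-n}\|x'-\hat x'\|^2\dd\xi$.
Multiply \eqref{eq:diss} by $\xi^{-n}$, integrate from a small positive time to $\theta$, and integrate by parts.
The boundary terms at $\theta$ are non-negative and can be dropped.
Those at the lower limit tend to zero because $\sigma_a=o(\xi^n)$.
We obtain
\begin{equation}
\label{eq:weighted}
\kappa J_n(\theta)\le\sum_{a\in P}\int_0^\theta\big[(\xi^{-n}p_a)'\big]_+\,\sigma_a\dd\xi+K\int_0^\theta\xi^{-n}e^2\dd\xi .
\end{equation}
Let $n_a$ be the order of vanishing of $p_a$ at $0$.
If $n_a\ge n$, then $\xi^{-n}p_a$ is analytic.
If $n_a<n$, then it is decreasing near $0$.
In both cases, its derivative is bounded from above.
As $e$ is non-decreasing and $\xi^{-n}e$ is bounded, \eqref{eq:weighted} implies $J_n(\theta)\le K\theta e(\theta)$.
The Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:cs}
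e(\theta)^2\le\theta^{n+1}J_n(\theta).
\end{equation}
Hence $e(\theta)\le K\theta^{n+2}$.
By induction, $e(\theta)=o(\theta^n)$ for every $n$.

Finally, fix $n$ larger than all $n_a$.
After decreasing $\varepsilon$, the sum in \eqref{eq:weighted} is zero.
Together with \eqref{eq:cs}, this yields $\kappa J_n(\theta)\le K\int_0^\theta\xi J_n(\xi)\dd\xi$.
Since $J_n$ is finite, Gronwall's inequality shows that $J_n=0$.
Thus $x=\hat x$ and $\ell=\hat\ell$ on $[0,\varepsilon]$.
\end{proof}

\begin{theorem}[Existence and uniqueness of dynamic equilibria]
\label{thm:unique}
For every network and every right-analytic inflow rate, there is exactly one dynamic equilibrium.
Its arrival times and cumulative flows are right-analytic at every point.
\end{theorem}

\begin{proof}
A regular partial equilibrium agrees with any other partial equilibrium on their common domain.
Otherwise, let $\theta_0\ge0$ be the last time up to which they agree.
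Their common restriction is regular, and Proposition~\ref{prop:local} shows that both continue like its $\alpha$-extension, a contradiction.

In particular, the regular partial equilibria are restrictions of one another.
There is one with horizon $0$.
Let $\Theta$ be the supremum of their horizons, and suppose that it is finite.
By \eqref{eq:bounds}, the derivatives of their union are integrable on $[0,\Theta)$.
So the union extends absolutely continuously to $\Theta$, where (E1) and (E2) hold by continuity.
The result is a regular partial equilibrium with horizon $\Theta$, and Theorem~\ref{thm:extension} contradicts the choice of $\Theta$.
Thus there is a regular partial equilibrium with horizon $\infty$, and no other partial equilibrium has this horizon.
Lemmas~\ref{lem:char} and~\ref{lem:link} complete the proof.
\end{proof}

For piecewise constant inflow rates, the same argument applies with affine functions in place of analytic ones.
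The function $\Lambda$ is then constant in each extension, so every phase of the equilibrium is obtained from a single instance of \eqref{eq:LCP}.

\section{Smooth inflow rates with several equilibria}
\label{sec:example}

Analyticity enters Proposition~\ref{prop:local} through the fact that the rates $p_a$ have finite orders of vanishing.
We now show that it cannot be replaced by smoothness.
The idea is to activate three arcs in turn, infinitely often, in an order that amplifies the difference between two flows.
Earlier parts of the inflow steer this process through their effect on the functions $h_a$.

\begin{theorem}[Non-uniqueness]
\label{thm:nonunique}
There is an acyclic network with four vertices and six arcs, and a $C^\infty$ inflow rate with compact support, that has two dynamic equilibria with different arrival times at the sink.
\end{theorem}

\begin{proof}
The model is invariant under translations of time, so we allow the inflow to start before time $0$.

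\medskip
\emph{The network.}
Let $\gamma\in(0,1)$ be a small number, to be fixed below.
The vertices are $s=v_0,v_1,v_2,v_3=t$.
Put $(c_1,c_2,c_3):=(3,4,5)$ and $\pi_j:=c_1+\dots+c_j$.
The \emph{main arcs} $a_j=(v_{j-1},v_j)$ have capacity $\nu:=1/(1-\gamma)$ and free-flow time $\gamma c_j$.
If their inflow and outflow rates are constantly $1$, then their traversal times are $c_j$.
The \emph{bypasses} are
\[
b_1=(v_0,v_2),\qquad b_2=(v_1,v_2),\qquad b_3=(v_1,v_3).
\]
For $b_i=(v_p,v_q)$, put $\beta_i:=\gamma^p-\gamma^q>0$.
This arc has capacity $1/\gamma$ and free-flow time $\pi_q-\pi_p+\beta_i/8$.

We specify a flow by $N_0$ and the functions $z_i:=x_{b_i}$.
The main arcs then carry $x_{a_j}=N_0-Z_j$, where $Z_1=z_1$, $Z_2=z_1+z_2+z_3$, and $Z_3=z_3$.
We define the labels by $\ell_{v_j}:=T_{a_j}\circ\ell_{v_{j-1}}$.
This is a partial equilibrium provided that $x$ is non-decreasing and the slacks $\sigma_i$ of the bypasses satisfy $\sigma_i\ge0$ and $z_i'\sigma_i=0$.
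Up to departure time $0$, we take $z=0$.

\medskip
\emph{Reaching a steady state.}
Let $\varepsilon>0$ be small.
Let $f\ge0$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with $f\le1+\varepsilon$ and $|f'|\le\varepsilon$.
We can make $f$ the outflow rate of $a_j$.
Indeed, define $T$ by $\int_\xi^{T(\xi)}(\nu-f)=\nu\gamma c_j$, let $F^-$ be the primitive of $f$ that vanishes near $-\infty$, and put $F^+:=F^-\circ T$.
Then \eqref{eq:LD} holds, and $T(\xi)-\xi\le c_j+O(\varepsilon)$.
The inflow rate
\[
(f\circ T)\,\frac{\nu-f}{\nu-f\circ T}
\]
has the same properties as $f$, with $O(\varepsilon)$ in place of $\varepsilon$.
Applying this to $a_3$, $a_2$, and $a_1$ in turn gives a smooth inflow rate for the network.
For small $\varepsilon$, all bypasses have positive slack at all times.
Translate time so that all rates on the main arcs equal $1$ from time $-6$ on.
We will change this inflow only after time $-5$.

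\medskip
\emph{Deviations from the steady state.}
For a suitable constant $M$ and for $\theta,\eta\ge-6$, write
\[
N_0(\theta)=M+\theta+g(\theta),
\quad
\ell_{v_j}(\theta)=\theta+\pi_j+d_j(\theta),
\quad
F^-_{a_j}(\pi_{j-1}+\eta)=M+\eta-c_j+\varphi_j(\eta),
\]
so that $g$, $d_j$, and $\varphi_j$ vanish in the steady state.
We have $d_0=0$.
The definition of the labels and the slacks becomes
\begin{align}
d_j&=\gamma d_{j-1}+(1-\gamma)\big(g-Z_j-\varphi_j(\theta+d_{j-1})\big),\label{eq:d}\\
\sigma_i&=\beta_i/8+d_p-d_q+\gamma z_i .\label{eq:s}
\end{align}
The second formula holds as long as no flow has left a bypass, which covers all times that we consider.
While $z=0$, the identity $F^-_{a_j}\circ\ell_{v_j}=N_0$ reads
\begin{equation}
\label{eq:echo}
\varphi_j\big(\theta+c_j+d_j(\theta)\big)=g(\theta)-d_j(\theta).
\end{equation}

\medskip
\emph{Prescribing the outflows.}
Let $\psi_1,\psi_2,\psi_3$ be smooth functions with support in $[0,1/8]$ and sufficiently small $C^1$-norm.
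Put $\bar d_j:=(1-\gamma^j)/8$ and $\varphi_j^*(\eta):=\psi_j(\eta-\bar d_{j-1})$.
Define $g$ on the three intervals $[-c_j,-c_j+1/4]$ by
\[
g\big(\eta-c_j-(\gamma^{-j}-1)\varphi_j^*(\eta)\big):=\gamma^{-j}\varphi_j^*(\eta)
\qquad\text{for }\eta\in[0,1/4],
\]
and put $g:=0$ elsewhere on $[-6,-1/4]$.
This function is smooth and has small $C^1$-norm.

Since $g$ vanishes up to time $-5$, all $\varphi_j$ vanish up to time $-2$.
So \eqref{eq:d} gives $d_j=(1-\gamma^j)g$ for $\theta\le-5/2$.
These departure times determine $\varphi_j$ up to time $c_j-5/2\ge1/2$ through \eqref{eq:echo}.
We find that $\varphi_j$ is small up to time $1/2$, and that
\[
\varphi_j=\varphi_j^*\quad\text{on }[-1/2,1/2].
\]
By \eqref{eq:d} and \eqref{eq:s}, the $d_j$ are small and the slacks are positive for $\theta\le-1/4$.

On $[-1/4,0]$, let $g$ increase smoothly from $0$ to $1/8$, with all derivatives vanishing at both ends.
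By induction on $j$, the arguments of $\varphi_j$ in \eqref{eq:d} lie in $[-1/4,\bar d_{j-1}]$, where $\varphi_j$ vanishes, and $d_j=(1-\gamma^j)g$.
Hence $\sigma_i=\beta_i(1/8-g)\ge0$.
We have obtained a partial equilibrium with horizon $0$ in which all three bypasses have just become active.

\medskip
\emph{The dynamics after time $0$.}
For $0\le\theta\le1/32$, write $g=1/8+H$ and $d_j=\bar d_j+D_j$.
In what follows, the arguments of $\varphi_j$ stay in $[-1/2,1/2]$.
Then \eqref{eq:d} and \eqref{eq:s} turn into
\[
D_j=\gamma D_{j-1}+(1-\gamma)\big(H-Z_j-\tilde\psi_j\big),
\qquad
\sigma_i=D_p-D_q+\gamma z_i,
\qquad
\text{where }\tilde\psi_j:=\psi_j(\theta+D_{j-1}).
\]
Solving the first recursion for $D$ gives
\begin{equation}
\label{eq:reduced}
\sigma=Q\tilde\psi-H\beta+Rz
\end{equation}
with constant matrices $Q$ and $R$.
The matrix $Q$ is invertible, since the maps $\tilde\psi\mapsto D$ and $D\mapsto(-D_2,\,D_1-D_2,\,D_1-D_3)$ are.
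The matrix $R$ depends polynomially on $\gamma$, and at $\gamma=0$ it equals
\[
\begin{pmatrix}1&1&1\\0&1&1\\-1&0&1\end{pmatrix}.
\]

To \emph{relax} coordinate $i$ of a vector $w\in\R^3$ means to change $w_i$ so that $(Rw)_i=0$.
A \emph{sweep} relaxes the coordinates $1,2,3$ in this order.
At $\gamma=0$, it maps $w$ to $(-w_2-w_3,\,-w_3,\,-w_2-w_3)$, and its eigenvalues are $0$ and $(-1\pm\sqrt5)/2$.
Fix $\gamma>0$ so small that $R$ has a positive diagonal and the sweep has a real eigenvalue $\mu\in(-2,-1)$.

Let $w^0$ be a corresponding eigenvector, and put $w^{3k}:=\mu^{-k}w^0$.
Let $w^{3k+2}$ and $w^{3k+1}$ be the intermediate vectors of the sweep from $w^{3k+3}$ to $w^{3k}$.
Then each $w^n$ arises from $w^{n+1}$ by relaxing one coordinate $i_n$.
Taking positive parts componentwise, define
\[
z^{\pm,n}:=\sum_{k\ge n}\big[\pm(w^k-w^{k+1})\big]_+
\qquad\text{and}\qquad
\omega_n:=|\mu|^{-n/3}.
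\]
Then $z^{+,n}-z^{-,n}=w^n$ and $z^{\pm,n}=O(\omega_n)$.
Scale $w^0$ so that $\|Rz^{\pm,n}\|_\infty\le\omega_n$ for all $n$.
Put $H_n:=4\omega_n/\min_i\beta_i$ and
\[
q^n_i:=
\begin{cases}
\beta_iH_n-\max\big\{(Rz^{+,n+1})_i,\,(Rz^{-,n+1})_i\big\}&\text{if }i=i_n,\\
\beta_iH_n+\omega_n&\text{otherwise.}
\end{cases}
\]
All entries of $q^n$ are at least $3\omega_n$ and at most $O(\omega_n)$.

\medskip
\emph{The inflow.}
Let $n_0$ be large.
For $n\ge n_0$, divide $I_n:=[\frac1{n+1},\frac1n]$ into four equal parts.
On the first part, let $q(\theta)$ move along the segment from $q^{n+1}$ to $q^n$.
On the other three parts, let $q(\theta)=q^n$.
On the third part, let $H$ rise monotonically from $0$ to $H_n$ and then fall monotonically back to $0$.
On the other three parts, let $H=0$.
For these transitions, use rescaled copies of fixed smooth profiles whose derivatives all vanish at the ends.

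Keep $q=q^{n_0}$ on $[1/n_0,1/16]$, let $q$ return to zero on $[1/16,1/8]$ by a fixed profile, and put $q:=0$ outside $(0,1/8)$.
Set $\psi:=Q^{-1}q$.
On $I_n$, the $k$-th derivatives of $\psi$ and $H$ are $O(n^{2k}\omega_n)$.
So both functions are smooth at $0$, and $\psi$ has small $C^1$-norm if $n_0$ is large.
Finally, continue $H$ smoothly on $[1/n_0,1/32]$ with $-1\le H'\le0$ and $H'=-1$ near $1/32$.
After time $1/32$, put $\nu_0:=0$.
The resulting inflow rate is non-negative, smooth, and has compact support.

\medskip
\emph{The two equilibria.}
On $I_n$, let $z^\pm$ equal $z^{\pm,n+1}$ before $H$ rises and $z^{\pm,n}$ after $H$ has reached its maximum.
While $H$ rises, only the coordinate $i=i_n$ changes, according to
\[
z^\pm_i(\theta):=z^{\pm,n+1}_i+\frac{1}{R_{ii}}\Big[\beta_iH(\theta)-q_i^n-(Rz^{\pm,n+1})_i\Big]_+ .
\]
The last term is zero for $H=0$.
For $H=H_n$, it equals $[\mp(Rw^{n+1})_i]_+/R_{ii}=[\pm(w^n_i-w^{n+1}_i)]_+$.
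So $z^\pm$ is continuous.
Keep it constant after $1/n_0$.
The functions $z^\pm$ are non-decreasing and Lipschitz continuous, and they tend to $0$ as $\theta\downarrow0$.
For large $n_0$, the derivatives of $z^\pm$ and $H$ are small on all $I_n$, so the flows on the main arcs are non-decreasing too.

It remains to check the slacks.
On $I_n$, induction on $j$ gives $D_j=O(\omega_n)$, which is negligible compared with the length of $I_n$.
On the third part of $I_n$, we therefore have $Q\tilde\psi=q^n$ exactly.
By \eqref{eq:reduced} and the definition of $z^\pm$, the slack $\sigma_{i_n}$ is non-negative there, and it is zero whenever $z^\pm_{i_n}$ increases.
The other two slacks are at least $\omega_n-\|Rz^\pm\|_\infty\ge0$.
On the remaining parts of $I_n$, we have $H=0$ and $Q\tilde\psi=q+O(n^2\omega_n^2)$.
Hence all slacks are at least $2\omega_{n+1}-O(n^2\omega_n^2)>0$.

On $[1/n_0,1/32]$, we have $\theta+H\ge1/n_0$ and $H\le0$.
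The arguments $\theta+D_{j-1}=\theta+(1-\gamma^{j-1})H+O(\omega_{n_0})$ thus lie in the range where $q=q^{n_0}$.
So $\sigma=q^{n_0}-H\beta+Rz^\pm>0$.

Both $z^+$ and $z^-$ therefore define partial equilibria with horizon $1/32$.
By Lemma~\ref{lem:char}, they define dynamic equilibria.
In the middle of the fourth part of $I_n$, their arrival times at $t$ differ by
\[
-(1-\gamma)\big((\gamma+\gamma^2)w^n_1+\gamma w^n_2+(1+\gamma)w^n_3\big).
\]
All three coefficients are non-zero, and $w^n$ differs from $w^{n+1}$ in exactly one coordinate for infinitely many $n$.
For such $n$, the expression cannot vanish for both $w^n$ and $w^{n+1}$.
\end{proof}

\section{Long-term behavior}
\label{sec:longterm}

Let $c_a(\xi):=T_a(\xi)-\xi$ be the traversal time of $a$.
A link that carries a constant rate $y_a<\nu_a$ holds $y_ac_a$ units of flow.
By \eqref{eq:LD}, its traversal time is then the M/M/1 latency
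\[
L_a(y_a):=\frac{\tau_a}{1-y_a/\nu_a}.
\]
A \emph{Wardrop equilibrium} of value $u$ is a static $s$--$t$-flow $y$ of value $u$, with $y_a<\nu_a$ for all $a$, that uses only arcs on shortest paths from $s$ for the lengths $L_a(y_a)$.
There is at most one.
Indeed, two of them satisfy $\sum_a(L_a(y_a)-L_a(\hat y_a))(y_a-\hat y_a)\le0$, and each $L_a$ is strictly increasing.

\begin{theorem}[Convergence to the Wardrop equilibrium]
\label{thm:convergence}
Let $\nu_0=u$ on $[\theta_0,\infty)$, where $u>0$ is less than the minimum capacity of an $s$--$t$-cut.
Let $y^*$ be the Wardrop equilibrium of value $u$.
In every dynamic equilibrium,
\[
\lim_{\xi\to\infty}c_a(\xi)=L_a(y_a^*)\qquad\text{for all }a\in A,
\]
and $\ell_t(\theta)-\theta$ converges to the common latency of the paths used by $y^*$.
\end{theorem}

The inflow before $\theta_0$ need not be right-analytic.
The proof rests on an interpretation of Lemma~\ref{lem:link}(ii).
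A link acts like a first-in-first-out queue that is served at rate $\nu_a$ and contains, besides the traffic, $\nu_a\tau_a$ units of a background fluid.
This fluid leaves at rate $k_a$ and immediately joins the queue again.
We use its entropy.

\begin{proof}
Put $\phi(r):=r\log r-r+1\ge0$ and define
\[
E_a(\xi):=\nu_ac_a(\xi)+\int_\xi^{T_a(\xi)}k_a\log k_a,
\qquad
\Psi(\theta):=\sum_{a\in A}E_a\big(\ell_v(\theta)\big)-u\big(\ell_t(\theta)-\theta\big).
\]
These functions are locally absolutely continuous because $k_a\log k_a$ is bounded.

\medskip
\emph{The potential decreases.}
By Lemma~\ref{lem:link}(ii),
\[
E_a'=\nu_a(T_a'-1)-k_a\log T_a'=f_a^+\log T_a'-\nu_a\phi(T_a').
\]
At almost every time with $x_a'>0$, we have $T_a'(\ell_v)=\ell_w'/\ell_v'$.
For almost every $\theta\ge\theta_0$, the vector $x'$ is a flow of value $u$, and therefore $\sum_ax_a'\log T_a'(\ell_v)=u\log\ell_t'$.
It follows that
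\begin{equation}
\label{eq:psi}
\Psi'=u\big(\log\ell_t'-\ell_t'+1\big)-\sum_a\nu_a\,\phi\big(T_a'(\ell_v)\big)\,\ell_v'
\;\le\;-\sum_a\nu_a\,\phi\big(T_a'(\ell_v)\big)\,\ell_v' .
\end{equation}

\medskip
\emph{The traversal times are bounded.}
By the assumption on $u$, there is an $s$--$t$-flow $\bar y$ of value $u$ with $\bar y_a<\nu_a$ for all $a$.
The Bellman equations give $u(\ell_t-\theta)\le\sum_a\bar y_ac_a(\ell_v)$.
Jensen's inequality and $\int_\xi^{T_a(\xi)}k_a=\nu_a\tau_a$ then yield
\[
\Psi\ge\sum_a\Big((\nu_a-\bar y_a)\,c_a(\ell_v)+\nu_a\tau_a\log\frac{\nu_a\tau_a}{c_a(\ell_v)}\Big).
\]
Each summand is bounded from below and tends to infinity with $c_a(\ell_v)$.
As $\Psi$ is non-increasing after $\theta_0$, all functions $c_a$ and $\ell_v-\theta$ are bounded.
Moreover, \eqref{eq:psi} shows that $\phi(T_a')$ is integrable near $+\infty$.

For every $\varepsilon>0$, there is a constant $K_\varepsilon$ with $|r-1|\le\varepsilon+K_\varepsilon\phi(r)$ for all $r>0$.
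Since $c_a'=T_a'-1$, the variation of $c_a$ on an interval of fixed length tends to zero as the interval moves to $+\infty$.

\medskip
\emph{The limit.}
Take any sequence $\theta_n\to\infty$ along which the vector $c(\theta_n)$ converges, say to $\bar c$.
By the previous step, $c$ converges to $\bar c$ uniformly on $[\theta_n,\theta_n+S]$ for every fixed $S$.
The number $\ell_v(\theta)-\theta$ is the distance from $s$ to $v$ when each arc has its traversal time at the label of its tail.
On these intervals, it therefore converges uniformly to the distance with respect to $\bar c$.
So for large $n$, the static flow $x(\theta_n+S)-x(\theta_n)$, which has value $uS$, uses only arcs on shortest paths from $s$ with respect to $\bar c$.

By \eqref{eq:LD}, the flow that enters $a$ during $[\xi,T_a(\xi)]$ equals $\nu_a\big(c_a(T_a(\xi))-\tau_a\big)$.
For $\xi$ within bounded distance after $\theta_n$, this amount tends to $\nu_a(\bar c_a-\tau_a)$, while the length of the interval tends to $\bar c_a$.
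Put $y_a:=\nu_a(\bar c_a-\tau_a)/\bar c_a$.
Covering $[\ell_v(\theta_n),\ell_v(\theta_n+S)]$ by consecutive intervals of this form gives
\[
\limsup_{n\to\infty}\big|x_a(\theta_n+S)-x_a(\theta_n)-Sy_a\big|\le2\nu_a\bar c_a .
\]
Divide by $S$ and let $S\to\infty$.
We see that $y$ is an $s$--$t$-flow of value $u$ on shortest paths with respect to $\bar c$.
As $y_a<\nu_a$ and $\bar c_a=L_a(y_a)$, it is the Wardrop equilibrium, which in particular exists.
The bounded function $c$ thus has a single limit point at infinity, and both assertions follow.
\end{proof}

\section{Conclusion and outlook}
\label{sec:conclusion}

For a single commodity with right-analytic inflow, the link delay model makes exactly one prediction.
For constant demand below capacity, its travel times approach those of static traffic assignment.
Both facts come from a logarithmic identity for the derivatives of an equilibrium.
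The counterexample shows that uniqueness depends on more than the smoothness of the data.

Several questions remain.
We do not know whether the phases of the equilibrium can accumulate in finite time for constant inflow, and Theorem~\ref{thm:convergence} gives no rate of convergence.
Our results also leave open the cases of several commodities and of departure time choice.
Finally, the dissipation inequality uses only that the exit time increases with both the entry time and the cumulative inflow.
It would be interesting to extend the uniqueness theorem to nonlinear delay functions that satisfy a strict first-in-first-out condition.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Ballard, P. (2000). The dynamics of discrete mechanical systems with perfect unilateral constraints. \emph{Archive for Rational Mechanics and Analysis} 154, 199--274.

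Bernard, A. and A. El Kharroubi (1991). R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\R^n$. \emph{Stochastics and Stochastics Reports} 34, 149--167.

Bramson, M. (1996). Convergence to equilibria for fluid models of FIFO queueing networks. \emph{Queueing Systems} 22, 5--45.

Carey, M. and M. McCartney (2002). Behaviour of a whole-link travel time model used in dynamic traffic assignment. \emph{Transportation Research Part B} 36, 83--95.

Cominetti, R., J. Correa, A. Cristi, N. Olver, T. Oosterwijk, and L. Vargas Koch (2026). Computing thin flows in dynamic equilibria via linear exchange markets. arXiv:2612.24912.

Cominetti, R., J. Correa, and O. Larr\'e (2015). Dynamic equilibria in fluid queueing networks. \emph{Operations Research} 63, 21--34.

Cominetti, R., J. Correa, and N. Olver (2022). Long-term behavior of dynamic equilibria in fluid queuing networks. \emph{Operations Research} 70, 516--526.

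Friesz, T. L., D. Bernstein, T. E. Smith, R. L. Tobin, and B. W. Wie (1993). A variational inequality formulation of the dynamic network user equilibrium problem. \emph{Operations Research} 41, 179--191.

Graf, L., T. Harks, and M. Markl (2024). Stochastic prediction equilibrium for dynamic traffic assignment. arXiv:2409.12650.

Han, K. and T. L. Friesz (2012). Continuity of the effective path delay operator for networks based on the link delay model. arXiv:1211.4621.

Iryo, T. (2011). Multiple equilibria in a dynamic traffic network. \emph{Transportation Research Part B} 45, 867--879.

Kaiser, M. (2022). Computation of dynamic equilibria in series-parallel networks. \emph{Mathematics of Operations Research} 47, 50--71.

Koch, R. and M. Skutella (2011). Nash equilibria and the price of anarchy for flows over time. \emph{Theory of Computing Systems} 49, 71--97.

Leoni, G. (2009). \emph{A First Course in Sobolev Spaces}. American Mathematical Society.

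Mandelbaum, A. (1989). The dynamic complementarity problem. Unpublished manuscript.

Mounce, R. and M. Smith (2007). Uniqueness of equilibrium in steady state and dynamic traffic networks. In: \emph{Transportation and Traffic Theory 2007}, Elsevier, 281--299.

Olver, N., L. Sering, and L. Vargas Koch (2026). Continuity, uniqueness, and long-term behavior of Nash flows over time. \emph{Operations Research} 74, 1748--1769.

Pang, J.-S. and J. Shen (2007). Strongly regular differential variational systems. \emph{IEEE Transactions on Automatic Control} 52, 242--255.

Stewart, D. E. (2009). Uniqueness for solutions of differential complementarity problems. \emph{Mathematical Programming} 118, 327--345.

Vickrey, W. S. (1969). Congestion theory and transport investment. \emph{American Economic Review} 59, 251--260.

Xu, Y. W., J. H. Wu, M. Florian, P. Marcotte, and D. L. Zhu (1999). Advances in the continuous dynamic network loading problem. \emph{Transportation Science} 33, 341--353.

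Zhu, D. and P. Marcotte (2000). On the existence of solutions to the dynamic user equilibrium problem. \emph{Transportation Science} 34, 402--414.

\endgroup

\end{document}
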